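\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cV{{\mathcal V}}
\def\cR{{\mathcal R}}
\def\OO{{\mathcal O}}
\def\eps{{\varepsilon}}
\def\nn{{\mathbf n}}
\def\mm{{\mathfrak m}}
\def\one{{\mathbf 1}}
\def\uns{u^{\rm NS}}
\def\ue{u^{\rm E}}
\def\UE{U^{\rm E}}
\def\uk{u^{\rm K}}
\def\ub{\bar u}
\def\tphi{\tilde\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[Failure of the inviscid limit for weakly forced flows]{Failure of the inviscid limit for weakly forced,\\ uniformly bounded Navier-Stokes flows}
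\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional Navier-Stokes equations with no-slip boundary conditions, and a force which is at most $\eta$ times the viscous force in $L^2_tH^{-1}_x$. For every $\eta>0$, and every smooth Euler flow which slips along the boundary of a smooth bounded domain, we construct uniformly bounded smooth solutions for which the inviscid limit fails. If the Euler flow does not slip, the limit holds for all small $\eta$. In a flat channel, forces which vanish in the energy norm bring a uniform stream to rest on any time scale that diverges as the viscosity vanishes. The unforced problem on a fixed time interval is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^3$ be a bounded domain with smooth boundary. Write $d$ for the distance to $\partial\Omega$, and $\nn=\nabla d$. We compare solutions of the Navier-Stokes equations
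\begin{align}
\partial_t\uns+\uns\cdot\nabla\uns+\nabla p=\nu\Delta\uns+f,\qquad \dv\uns=0,\qquad \uns|_{\partial\Omega}=0,
\label{eq:NS}
\end{align}
with a fixed solution $\ue\in C^\infty(\overline\Omega\times[0,T])$ of the unforced Euler equations
\begin{align}
\partial_t\ue+\ue\cdot\nabla\ue+\nabla p^{\rm E}=0,\qquad \dv\ue=0,\qquad \ue\cdot\nn|_{\partial\Omega}=0.
\label{eq:E}
\end{align}
The trace $\UE=\ue|_{\partial\Omega}$ is called the slip. The inviscid limit problem asks whether
\begin{align}
\lim_{\nu\to0}\|\uns_0-\ue_0\|_{L^2}=0
\label{eq:IC}
\end{align}
implies
\begin{align}
\lim_{\nu\to0}\|\uns-\ue\|_{L^\infty(0,T;L^2(\Omega))}=0.
\label{eq:limit}
\end{align}

We measure the force in the norm in which it enters the energy inequality. Let $\cV$ be the space of divergence free fields in $H^1_0(\Omega)$, normed by $\|\nabla\varphi\|_{L^2}$, and set
\[
\cD(u)=\nu\int_0^T\|\nabla u\|_{L^2}^2\,dt,\qquad \cA(f)=\frac1\nu\int_0^T\|f\|_{\cV'}^2\,dt .
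\]
Thus $\cD(\uns)=\cA(\nu\Delta\uns)$ is the dissipated energy. We call a smooth solution of \eqref{eq:NS} \emph{$\eta$-forced} if
\begin{align}
\cA(f)\le\eta^2\,\cD(\uns).
\label{eq:eta}
\end{align}
The work of the force is then at most $\eta$ times the dissipated energy. Equivalently, the equations are unforced, but the viscous stress differs from the Newtonian one by a relative error of at most $\eta$ in mean square. Without a boundary, such a perturbation has no effect on the inviscid limit when $\eta$ is small. We show that at a no-slip wall it can destroy the limit, however small $\eta$ is.

\subsection{Known results}
Kato~\cite{Kato} showed that, for $f\to0$ in $L^1_tL^2_x$, the limit \eqref{eq:limit} is equivalent to the vanishing of the dissipation in a layer of width $\OO(\nu)$. Other criteria were found in~\cite{Wang,Kelliher,BT}. Constantin, Elgindi, Ignatova and Vicol~\cite{CEIV} proved, in the half plane, that it suffices for the product of the tangential and normal velocities to be equicontinuous at the wall. They also proved \eqref{eq:limit} for velocities which are uniformly bounded and have a uniformly integrable tangential derivative. This leaves open whether boundedness alone is enough.

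The limit is known for analytic data~\cite{SC}, for vorticity supported away from the wall~\cite{Maekawa}, and when the slip vanishes~\cite{Matsui}. For general flows, Vasseur and Yang~\cite{VY} bounded the limiting squared error and the limiting dissipation by a multiple of $\|\UE\|_{L^\infty}^3T$. This is the finite time counterpart of the bound of Constantin and Doering~\cite{CD}, by which the friction coefficient of a channel stays bounded as $\nu\to0$. The empirical logarithmic friction law predicts instead that this coefficient decays like $|\log\nu|^{-2}$.

In the negative direction, the instabilities of~\cite{Grenier,GN} invalidate the Prandtl expansion, but not \eqref{eq:limit}. Walls cause non-uniqueness for weak Euler solutions~\cite{BSW}, and anomalous dissipation of energy or enstrophy in a hydrostatic model~\cite{BBT}. The forced examples of anomalous dissipation in~\cite{BDL} have no boundary, and their inviscid limit is singular.

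The closest constructions to ours are branching flows, which go back to Busse~\cite{Busse}. Doering and Tobasco~\cite{DT} used them to attain the optimal transport of a scalar between walls up to a logarithm, and Kumar~\cite{Kumar1} removed the logarithm in three dimensions. In~\cite{Kumar2}, Kumar used inclined branching flows to obtain dissipation of order $|\log\nu|^{-2}$ for a passive vector. In these works the advecting velocity is prescribed, and is not required to satisfy a momentum equation. Condition \eqref{eq:eta} requires the momentum equation to hold with an error $\OO(\sqrt\nu)$ in $L^2_t\cV'$.

\subsection{Results}

\begin{theorem}\label{thm:main}
Assume that $\UE\not\equiv0$, and let $\eta\in(0,1)$. For all sufficiently small $\nu$ there is an $\eta$-forced smooth solution of \eqref{eq:NS} on $[0,T]$ with the following properties.
\begin{enumerate}
\item[(i)] The datum $\uns_0$ equals $\ue_0$ outside a layer of width $\OO(\nu)$, and
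\[
\|\uns\|_{L^\infty(\Omega\times(0,T))}\le(1+\eta)\|\ue\|_{L^\infty(\Omega\times(0,T))}.
\]
In particular \eqref{eq:IC} holds.
\item[(ii)] We have $\liminf_{\nu\to0}\cD(\uns)>0$, and $\uns(T)$ converges in $L^2(\Omega)$ to a field whose energy is strictly smaller than that of $\ue(T)$. In particular \eqref{eq:limit} fails.
\end{enumerate}
\end{theorem}

The energy lost in Theorem~\ref{thm:main} is small when $\eta$ is small. Given more time, all of the energy can be lost while the force tends to zero.

\begin{theorem}\label{thm:channel}
Let $\Omega=(\RR/2\pi\ZZ)^2\times(0,1)$. There are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$ and $0<\nu\le\eps^4$, the system \eqref{eq:NS} has a smooth solution on $[0,\infty)$ with $|\uns|\le1+C\eps$ and
\begin{align}
\sup_{t\ge0}\|\uns(t)-e^{-2\eps^2t}e_1\|_{L^2}\le C\eps,\qquad \frac1\nu\int_0^\infty\|f\|_{\cV'}^2\,dt\le C\eps .
\label{eq:channel}
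\end{align}
The shear stress on each wall is $\eps^2e^{-2\eps^2t}$, independently of $\nu$.

Consequently, for any times $T_\nu\to\infty$, there are uniformly bounded solutions such that, as $\nu\to0$,
\[
\|\uns_0-e_1\|_{L^2}\to0,\qquad \frac1\nu\int_0^\infty\|f\|_{\cV'}^2\,dt\to0,\qquad \|\uns(T_\nu)\|_{L^2}\to0 .
\]
\end{theorem}

The walls are responsible for this. In a periodic box, for $f$ of zero mean, the energy inequality gives $\|\uns(t)-e_1\|_{L^2}^2\le\|\uns_0-e_1\|_{L^2}^2+\cA(f)$ on any time interval. The logarithmic friction law would allow the stream to survive until times of order $|\log\nu|^2$, whereas $T_\nu$ may diverge arbitrarily slowly.

\begin{remark}\label{rem:channel}
With a mean pressure gradient $-2\eps^2e_1$, the same construction gives traveling waves with bulk velocity $1+\OO(\eps)$ and wall stress $\eps^2$, which are $C\sqrt\eps$-forced for all $\nu\le\eps^4$. So, for every $\eta>0$, the scaling of the bound in~\cite{CD} is attained by $\eta$-forced flows, with no logarithmic correction.
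\end{remark}

The last theorem shows that the classical sufficient conditions remain valid for $\eta$-forced flows. We write $u_{\rm tan}=u-(u\cdot\nn)\nn$.

\begin{theorem}\label{thm:positive}
There is $\eta_0=\eta_0(\Omega,T,\ue)>0$ such that \eqref{eq:limit} holds for every $\eta_0$-forced family which obeys \eqref{eq:IC} and
\begin{align}
\lim_{\nu\to0}\frac1{K\nu}\int_0^T\!\!\int_{d<K\nu}|\uns\cdot\nn|\,|\uns\cdot\ue_{\rm tan}|\,dx\,dt=0\qquad\mbox{for every }K\ge1.
\label{eq:flux}
\end{align}
Condition \eqref{eq:flux} holds if $\UE\equiv0$. It also holds if the dissipation in each layer $\{d<K\nu\}$ tends to zero, or if $(\uns\cdot\nn)\uns_{\rm tan}$ is equicontinuous at the wall in the sense of~\cite{CEIV}.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:positive} together say that \emph{the inviscid limit is stable under the perturbations \eqref{eq:eta}, for small $\eta$, if and only if the Euler flow does not slip}. In this class, the equicontinuity hypothesis of~\cite{CEIV} cannot be replaced by uniform boundedness. Any proof of \eqref{eq:limit} for general unforced flows, or of the logarithmic friction law as an upper bound, must therefore use an argument which breaks down under \eqref{eq:eta} for every $\eta>0$.

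We do not give a counterexample with $f=0$, or with $f\to0$ in $L^1_tL^2_x$. The smallness in \eqref{eq:eta} is integrated rather than pointwise, and the construction is three-dimensional.

The mechanism is as follows. A laminar sublayer of width $\nu/\eps^2$ transmits a stress $\eps^2$ to the wall, and dissipates energy at the rate $\eps^2$. Oblique jets of speed $\eps$ bring this stress down from the interior, and they must become thinner as they descend. If their width at height $y$ is $\ell$, put $r=\eps\ell^2/(\nu y)$. In one dyadic layer, viscosity contributes about $\eps^3/r$ to $\cA$, while a generic change of width contributes about $\eps^3r$. The choice $r=1$ gives a total of $\eps^3|\log\nu|$, which is small compared with $\eps^2$ only at the level of the logarithmic law. We change the width so that the leading inertial force cancels outside thin strips. Then $r$ may be taken large in the intermediate layers, and the total is $\OO(\eps^3)$.

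Besides branching, we borrow Kato's corrector, the disjoint tubes of the Mikado flows of Daneri and Sz\'ekelyhidi~\cite{DS}, and the idea of refining a pattern by self-similar transport~\cite{ACM}. Here the distance to the wall plays the role of time.

\subsection{Organization of the paper}
Section~\ref{sec:setup} sets up the proof of Theorem~\ref{thm:main} and splits the force into six terms. The jets are built in Section~\ref{sec:jets}, which can be read independently. The six terms are estimated in Section~\ref{sec:conclusion}. Theorems~\ref{thm:channel} and~\ref{thm:positive} are proved in Sections~\ref{sec:channel} and~\ref{sec:positive}.

\section{Setup of the Proof of Theorem~\ref{thm:main}}\label{sec:setup}

We construct a smooth divergence free field which vanishes on $\partial\Omega$, of the form
\[
\uns=\ub+\uk+w,
\]
and define $f$ by \eqref{eq:NS}. Gradients do not contribute to the $\cV'$ norm, so the pressure may be ignored. Here $\ub$ is a smooth mean flow, $\uk$ is the sublayer, and $w$ consists of the jets.

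The parameters are chosen in the order $\delta,H,\eps,K,\nu$, with $K$ large and the others small. Constants $C_*$ are absolute. Constants $C$ may depend on $\Omega$, $T$, $\ue$ and the choices in Section~\ref{sec:coord}, but not on $H,\eps,K,\nu$. Constants $C_H$ may also depend on $H$. The symbols $o(1)$ and $\OO(\nu^a)$ refer to $\nu\to0$ with all other parameters fixed.

For a volume preserving map $\Psi$, a vector field $V$ and a matrix field $S$, we write
\[
\Psi_*V=(\nabla\Psi\,V)\circ\Psi^{-1},\qquad \Psi_*S=(\nabla\Psi\,S\,\nabla\Psi^T)\circ\Psi^{-1}.
\]
If $V$ is divergence free, then so is $\Psi_*V$. Throughout, $\chi$ is a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$.

\subsection{Coordinates and cutoffs}\label{sec:coord}
Choose a point of $\partial\Omega$ and a time $t_0\in(0,T)$ at which $\ue\neq0$. The rescaling $u\mapsto A^{-1}u(x,t/A)$, $\nu\mapsto\nu/A$ preserves \eqref{eq:eta}. We may thus assume that the point is the origin, that $\nn(0)=e_3$, and that $\ue(0,t_0)=e_1$. Near the origin, $\Omega=\{x_3>\gamma(x_1,x_2)\}$.

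Write $X=(X',X_3)$. Let $\Psi^{\rm E}_t(X)$ be the position at time $t$ of the Euler particle located at $(X',X_3+\gamma(X'))$ at time $t_0$. This map preserves volume and sends $\{X_3=0\}$ into $\partial\Omega$. Given $\delta$, choose $r_0$ with $[t_0-2r_0,t_0+2r_0]\subset(0,T)$ and
\begin{align}
|\nabla\Psi^{\rm E}-I|+|\ue\circ\Psi^{\rm E}-e_1|+|\nn\circ\Psi^{\rm E}-e_3|\le\delta/2
\label{eq:flat}
\end{align}
for $|X|\le2r_0$, $X_3\ge0$ and $|t-t_0|\le2r_0$.

Pick six rational points $a_j\in\RR^2$ within distance $\delta$ of $(-1,0)$ which do not lie on a conic, and put $E_j=(a_j,1)$. The matrices $E_j\otimes E_j$ then form a basis of the symmetric matrices. Each set $\RR(a_i-a_j)+2\pi\ZZ^2$ is closed and nowhere dense. Hence there are points $z_j\in\RR^2$ and a small disc $D$ centered at $0$ such that the six periodic families of tubes
\[
\{X:\ X'-X_3a_j\in z_j+D+2\pi\ZZ^2\}
\]
are disjoint. Let $B=\{|X'|<r_0,\ |t-t_0|<r_0\}$, and fix cutoffs with values in $[0,1]$ as follows.
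\begin{itemize}
\item The functions $\phi,\phi^+\in C_c^\infty(D)$ are extended $2\pi\ZZ^2$-periodically. We require $\phi^+=1$ on $\supp\phi$, and $\phi=1$ on a disc of area $(1-\delta)|D|$.
\item The functions $\rho_0,\rho^+\in C_c^\infty(B)$ satisfy $\rho^+=1$ near $\supp\rho_0$, and $\rho_0=1$ on a cylinder of measure $(1-\delta)|B|$.
\end{itemize}
Let $\mu$ be the mean value of $\phi^2$, and let $\mm=6|B||D|/(2\pi)^2$.

\subsection{The mean flow}
Set $\rho=\rho_0(X',t)\chi(X_3/H)$ and
\[
R=\eps^2\mu\,\Psi^{\rm E}_*\Big(\rho^2\sum_jE_j\otimes E_j\Big).
\]
Let $\ub$ solve
\begin{align}
\partial_t\ub+\ub\cdot\nabla\ub+\nabla\bar p=-\dv R,\qquad\dv\ub=0,\qquad\ub\cdot\nn|_{\partial\Omega}=0,\qquad\ub(0)=\ue_0.
\label{eq:mean}
\end{align}
We use the standard $H^s$ theory of the Euler equations in a smooth bounded domain (see~\cite{Temam}): a smooth solution on $[0,T]$ persists under the addition of a sufficiently small smooth force, and depends continuously on that force. Thus, for fixed $H$ and small $\eps$, the solution $\ub$ is smooth on $[0,T]$, and $\ub\to\ue$ in every $C^k$ as $\eps\to0$.

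Define $\Psi$ from $\ub$ as $\Psi^{\rm E}$ was defined from $\ue$. The map $\Theta=\Psi^{-1}\circ\Psi^{\rm E}$ tends smoothly to the identity, so $\Theta_*\sum E_j\otimes E_j=\sum\varkappa_j^2E_j\otimes E_j$ with $\varkappa_j\to1$. With $\rho_j=\varkappa_j\,\rho\circ\Theta^{-1}$ we obtain
\begin{align}
R=\eps^2\mu\,\Psi_*\Big(\sum_j\rho_j^2E_j\otimes E_j\Big).
\label{eq:R}
\end{align}
We take $\eps$ so small, depending on $H$, that the following hold. The bound \eqref{eq:flat} is true for $(\Psi,\ub)$ with right side $\delta$. The $C^3$ norms of $\Psi$ and $\ub$ are at most $C$. On $\supp\rho_j$ we have $\rho^+=1$ and $X_3\le2H$. Finally,
\begin{align}
|\rho_j-\rho|\le\delta,\qquad|\partial_t\rho_j|+H|\nabla\rho_j|\le C,\qquad|\nabla^2\rho_j|\le C_H .
\label{eq:rho}
\end{align}

\subsection{The sublayer}
Define the lengths
\[
\Lambda=\sqrt\nu,\qquad h=\nu/\eps^2,\qquad y_*=(1+3\delta)h .
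\]
Since $|\partial_3(d\circ\Psi)-1|\le\delta$, the inequality $X_3\ge y_*$ implies $d\ge h$. Let
\[
\phi_j(X)=\phi\big((X'-X_3a_j)/\Lambda-z_j\big),
\]
and define $\phi_j^+$ in the same way. Near $\partial\Omega$ put $\zeta=(\rho^+\sum_j\phi_j^+)\circ\Psi^{-1}$, extended by zero. Then $0\le\zeta\le1$, and the space-time derivatives of $\zeta$ of order $k$ are $\OO(\nu^{-k/2})$.

Smooth the function $(1-s)_+$ inside $[0,1]$, and subtract a bump of height about $1/K$ supported in $[K/2,K]$. For large $K$ this gives a smooth profile $g$ on $[0,\infty)$, supported in $[0,K]$, with $g(0)=1$, $g(1)=0$ and
\[
\int_0^\infty g=0,\qquad-\frac CK\le g\le1,\qquad|g|\le\frac CK\ \mbox{ on }[1,\infty),\qquad\|g'+\one_{(0,1)}\|_{L^2}^2\le\delta .
\]
With $\hat g(s)=\int_0^sg$, define
\[
\uk=\curl\Big(\big[\zeta\,h\,\hat g(d/h)+(1-\zeta)\,Kh\,\hat g(d/Kh)\big]\,\nn\times\ub\Big).
\]
This field is divergence free, is supported in $\{d\le K^2h\}$, and equals $-\ub$ on $\partial\Omega$. Differentiating, we find $\partial_t\uk=\OO(\nu^{-1/2})$ and
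\begin{align}
\uk&=-\big[\zeta g(d/h)+(1-\zeta)g(d/Kh)\big]\ub_{\rm tan}+\OO(\nu^{1/2}),\label{eq:uk}\\
\nabla\uk&=-h^{-1}\big[\zeta g'(d/h)+K^{-1}(1-\zeta)g'(d/Kh)\big]\ub_{\rm tan}\otimes\nn+\OO(\nu^{-1/2}).\label{eq:duk}
\end{align}

\subsection{The error terms}
The jets will produce the stress $R$ on average, but only above the height $y_*$. The stress missing below that height is
\[
\Sigma=\eps^2\,\Psi_*\Big(\sum_j\rho_j^2\phi_j^2\,\one_{X_3<y_*}\,E_j\otimes E_j\Big).
\]
By \eqref{eq:mean}, up to a gradient we have $f=T_1+\dots+T_6$, where
\begin{align*}
T_1&=-\nu\Delta(\ub+w),&
T_2&=\partial_tw+\ub\cdot\nabla w+w\cdot\nabla\ub,\\
T_3&=\partial_t\uk+(\ub+\uk)\cdot\nabla\uk+\uk\cdot\nabla\ub,&
T_4&=\dv(\uk\otimes w+w\otimes\uk),\\
T_5&=\dv(w\otimes w-R+\Sigma),&
T_6&=-\dv\Sigma-\nu\Delta\uk .
\end{align*}
The jets are designed to make $T_1$ and $T_5$ small at the same time. The two parts of $T_6$ will cancel to leading order.

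\section{Branching jets}\label{sec:jets}

In this section points are written $(x,y)\in\RR^2\times\RR$. The mean in $x$ of a periodic function is denoted by $\langle\cdot\rangle$.

\begin{proposition}\label{prop:jets}
Let $\phi$ be smooth and $2\pi\ZZ^2$-periodic, with $0\le\phi\le1$ and $\mu=\langle\phi^2\rangle>0$. There are $C,M_0$, depending only on $\phi$, for which the following holds. Let $\lambda>0$, let $M\ge M_0$ be an integer, and let $\Lambda=2^{M/2}\lambda$. Then there is a smooth $P:\RR^3\to\RR^2$ which is $2\pi\Lambda\ZZ^2$-periodic in $x$, vanishes for $y\le0$ and where $\phi(x/\Lambda)=0$, and is independent of $y$ for $y\ge C\Lambda^2/\lambda$, such that
\[
W=(-\partial_yP,\ \dv_xP),\qquad S=W\otimes W-\big(\mu-\phi(x/\Lambda)^2\,\one_{y<0}\big)\,e_3\otimes e_3
\]
have these properties:
\begin{enumerate}
\item[(a)] $|W|+|P|/\Lambda\le C$;
\item[(b)] $\int_0^Y\langle|\nabla W|^2+\Lambda^{-2}|\nabla P|^2\rangle\,dy\le C(\lambda^{-1}+Y\Lambda^{-2})$ for all $Y>0$;
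\item[(c)] $\dv S=\dv Q$ for a matrix field $Q$, periodic in $x$, with $\int_\RR\langle|Q|^2\rangle\,dy\le C\lambda$;
\item[(d)] $\langle S\rangle=0$ for $y<0$, and $|\langle S\rangle|\le C\Lambda/y$ for $y>0$.
\end{enumerate}
\end{proposition}

The field $W$ is divergence free. What matters is that $C$ does not depend on $M$, which is essentially the number of layers. By scaling we may take $\lambda=1$.

\subsection{The layers}
Let $N=M-n_0\ge1$, where the integer $n_0$ is fixed below in terms of $\phi$. Identify $\RR^2$ with $\mathbb C$, and for $0\le n\le N$ put
\[
k_n=(1+i)^{M-n}/\Lambda,\qquad\ell_n=|k_n|^{-1}=2^{n/2}.
\]
Then $\Lambda k_n\in\ZZ^2$ and $k_n=k_{n+1}+k_{n+1}^\perp$, where $k^\perp=ik$. Define
\[
r_n=2^{\min(n,N-n)/4},\qquad\omega_n=r_n^{-2/3},\qquad L_n=\frac{\ell_n^2}{r_n},\qquad\sigma_n=\frac{\ell_n}{L_n},\qquad\varpi_n=\frac{\ell_n}{\Lambda}.
\]
Since $\sigma_n\le2^{-n/4}$ and $\varpi_n=2^{-(N-n+n_0)/2}$, we have, uniformly in $N$,
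\begin{align}
\sum_{n=0}^{N-1}\Big(\frac1{r_n\omega_n}+r_n\big(\omega_n^2+\sigma_n^2+\varpi_n^2\big)\Big)\le C .
\label{eq:sum}
\end{align}
The $n$th layer is $y_n\le y\le y_{n+1}$, where $y_0=1$ and $y_{n+1}=y_n+L_n$. Since $L_{n+1}\ge2^{3/4}L_n$, we have $y_{n+1}\le CL_n$ and $y_N\le C\Lambda^2$.

\subsection{One change of width}
Fix a layer, and drop the index from $\ell,r,\omega,L,\sigma,\varpi$. Write
\[
k=k_{n+1},\qquad\alpha=k\cdot x,\qquad\beta=k^\perp\cdot x,\qquad s=(y-y_n)/L .
\]
A function which is $2\pi$-periodic in $\alpha$ and $\beta$ is called \emph{cell periodic}. Such a function is also $2\pi\Lambda\ZZ^2$-periodic in $x$.

Fix smooth functions $\chi_1,\chi_2,\chi_3:[0,1]\to[0,1]$, locally constant except as follows. The function $\chi_1$ rises from $0$ to $1$ on $[0.1,0.2]$. The function $\chi_2$ rises from $0$ to $1$ on $[0.3,0.4]$, and returns to $0$ on $[0.7,0.8]$. The function $\chi_3$ falls from $1$ to $0$ on $[0.5,0.6]$. For $|\beta|\le\pi$ let
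\[
Z(\beta,s)=A(s)\Big(1-\chi_2(s)\,\chi\Big(\frac{\pi-|\beta|}{\omega}\Big)\Big)e^{i\chi_3(s)\beta},
\]
where $A>0$ is chosen so that $|Z|^2$ has mean one. Then $A=1+\OO(\omega)$, and its $s$-derivatives are $\OO(\omega)$. The periodic extension of $Z$ is smooth, because $Z$ vanishes near $\beta=\pm\pi$ whenever $0<\chi_3<1$. Set
\[
\psi=\sqrt2\,\mathrm{Im}(Ze^{i\alpha}),\qquad q(s)=(1-\chi_1)\frac{k_n}{|k_n|^2}+\chi_1\frac k{|k|^2},\qquad P_0=q\,\psi,
\]
and write $W_0=(v_0,\theta_0)=(-\partial_yP_0,\dv_xP_0)$.

Near the bottom of the layer, $P_0=\sqrt2\,k_n|k_n|^{-2}\sin(k_n\cdot x)$. Near the top, the same formula holds with $k_{n+1}$. So the layers fit together smoothly, and we extend $P_0$ independently of $y$ for $y\le1$ and for $y\ge y_N$.

We claim that $\theta_0=\partial_\alpha\psi$, and that
\begin{align}
\langle\theta_0^2\rangle=1,\qquad\langle\theta_0P_0\rangle=\langle\theta_0v_0\rangle=0,\qquad\cR_0:=W_0\cdot\nabla\theta_0=\partial_y|Z|^2 .
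\label{eq:cancel}
\end{align}
For $s\le0.3$ we have $Z=e^{i\beta}$ and $q\cdot k_n=1$. Hence $\theta_0=\sqrt2\cos(k_n\cdot x)$, and $v_0$ is a multiple of $\sin(k_n\cdot x)$ orthogonal to $k_n$. The claim follows in this range.

For $s\ge0.2$ we have $q=k/|k|^2$, so $\theta_0=\psi_\alpha$ and $v_0\cdot\nabla_x=-\psi_y\partial_\alpha$. Since $\psi_{\alpha\alpha}=-\psi$,
\[
\cR_0=\psi_\alpha\psi_{\alpha y}-\psi_y\psi_{\alpha\alpha}=\tfrac12\partial_y(\psi_\alpha^2+\psi^2)=\partial_y|Z|^2 .
\]
The $\alpha$-averages of $\psi_\alpha^2$ and $\psi_\alpha\psi$ are $|Z|^2$ and $0$. The $\alpha$-average of $\psi_\alpha\psi_y$ is $\mathrm{Im}(\bar Z\partial_yZ)=|Z|^2\chi_3'\beta/L$, which is odd in $\beta$. This proves \eqref{eq:cancel}.

The function $\cR_0$ does not depend on $\alpha$, has zero mean, and satisfies $\int_{-\pi}^\pi|\cR_0|\,d\beta\le C\omega/L$. Integrating in $\beta$ gives
\begin{align}
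\cR_0=\dv_x\mathsf b,\qquad|\mathsf b|\le C\omega\sigma .
\label{eq:b}
\end{align}
We also have $|\partial_y^jP_0|\le C\ell L^{-j}$ and $|\partial_y^j\theta_0|\le CL^{-j}$ for $j\le2$. An $x$-derivative costs a factor $1/\ell$, except on strips of relative area $\OO(\omega)$, where it costs $1/(\omega\ell)$. Therefore
\begin{align}
\big\langle|\nabla W_0|^2+\ell^{-2}|\nabla P_0|^2\big\rangle\le\frac C{\omega\ell^2}.
\label{eq:grad0}
\end{align}

\subsection{Localization}
From now on $\phi$ stands for $\phi(x/\Lambda)$. Until the proof of the proposition is complete, $\OO(a)$ denotes a function whose root mean square in $x$ is at most $Ca$. If $F=\OO(a)$ is cell periodic with zero mean, and $\Phi$ is smooth, then
\begin{align}
\Phi F=\dv_x(\Phi\,\mathsf F)-\nabla\Phi\cdot\mathsf F,\qquad\mathsf F=\nabla_x\Delta_x^{-1}F=\OO(\ell a).
\label{eq:anti}
\end{align}
For $\Phi$ with period $2\pi\Lambda$, two integrations by parts give $|\langle\Phi F\rangle|\le C\ell^2a\|\nabla^2\Phi\|_{L^\infty}$. Using \eqref{eq:cancel}, it follows that
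\[
\big\langle(\dv_x(\phi P_0))^2\big\rangle=\mu+\langle\phi^2(\theta_0^2-1)\rangle+\langle\nabla\phi^2\cdot\theta_0P_0\rangle+\langle(\nabla\phi\cdot P_0)^2\rangle=\mu+\OO(\varpi^2),
\]
and each of the first two $y$-derivatives gains a factor $1/L$. Fix $n_0$ so large that the error is at most $\mu/2$. We may then define a smooth $\kappa(y)>0$ by requiring that
\[
\tilde P=\kappa\,\phi\,P_0,\qquad\tilde W=(v,\theta)=(-\partial_y\tilde P,\dv_x\tilde P)
\]
satisfy $\langle\theta^2\rangle=\mu$ for every $y$. We have $\partial_y^j(\kappa-1)=\OO(\varpi^2L^{-j})$ for $j\le2$. Consequently $|\theta|\le C$, $|v|\le C\sigma$, and
\begin{align}
\theta v=\phi^2\theta_0v_0+\OO(\sigma\varpi),\qquad\partial_y\theta^2=\phi^2\partial_y\theta_0^2+\nabla\phi^2\cdot\partial_y(\theta_0P_0)+\OO(\sigma\varpi/\Lambda).
\label{eq:expand}
\end{align}
The bound \eqref{eq:grad0} remains true for $\tilde W$ and $\tilde P$.

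\subsection{The inertial force}
The horizontal part of $\dv(\tilde W\otimes\tilde W)$ is $\dv_x(v\otimes v)+\partial_y(\theta v)$. Apply \eqref{eq:anti} to $F=\theta_0v_0$. This gives $\theta v=\dv_x(\phi^2\mathsf F)+\OO(\sigma\varpi)$, with $\partial_y\mathsf F=\OO(\sigma^2)$. So the horizontal part has the form
\[
\dv_x\OO(\sigma^2)+\partial_y\OO(\sigma\varpi).
\]
Both functions vanish near the top and the bottom of the layer.

The vertical part is $\cR=\partial_y\theta^2+\dv_x(\theta v)$. By \eqref{eq:expand},
\[
\cR=\phi^2\cR_0+\nabla\phi^2\cdot\big[\theta_0v_0+\partial_y(\theta_0P_0)\big]+\dv_x\OO(\sigma\varpi)+\OO(\sigma\varpi/\Lambda).
\]
The bracket is $\OO(\sigma)$ and cell periodic, and it has zero mean by \eqref{eq:cancel}. Using \eqref{eq:anti} for the bracket and \eqref{eq:b} for $\cR_0$, we obtain
\[
\cR=\dv_x\OO\big(\sigma(\omega+\varpi)\big)+\cR',\qquad\cR'=\OO\big(\sigma(\omega+\varpi)/\Lambda\big).
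\]
Since $\langle\theta^2\rangle$ is constant, $\cR$ has zero mean, and hence so does $\cR'$. Inverting $\dv_x$ on the torus of side $2\pi\Lambda$ shows that $\cR'=\dv_x\OO(\sigma(\omega+\varpi))$.

We have shown that $\dv(\tilde W\otimes\tilde W)=\dv\tilde Q$ on $\RR^3$, where $\tilde Q=0$ outside the layers. On each layer, since $L\sigma^2=r$,
\begin{align}
\int\langle|\tilde Q|^2\rangle\,dy\le Cr(\omega^2+\sigma^2+\varpi^2),\qquad\int\big\langle|\nabla\tilde W|^2+\Lambda^{-2}|\nabla\tilde P|^2\big\rangle\,dy\le\frac C{r\omega}.
\label{eq:layer}
\end{align}
By \eqref{eq:sum}, both quantities have a bounded sum over the layers.

\subsection{Proof of Proposition~\ref{prop:jets}}
Let $P=(1-\chi(y))\tilde P$. Property (a) is clear. Property (b) follows from \eqref{eq:layer}, since its integrand is at most $C$ for $0<y<1$, and at most $C\Lambda^{-2}$ for $y>y_N$. Property (d) follows from $\langle\theta^2\rangle=\mu$ and $|v|\le C\sigma\le C\Lambda/y$.

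For (c), note that $\tilde W=\theta_*(x)e_3$ for $y\le1$. The field $S-\tilde W\otimes\tilde W+\mu\,e_3\otimes e_3$ is the sum of a bounded field supported in $0\le y\le1$ and of
\[
(\phi^2-\theta_*^2)\one_{y<0}\,e_3\otimes e_3 .
\]
The divergence of the latter is $(\theta_*^2-\phi^2)\delta_0(y)e_3$, with $\delta_0$ the Dirac mass. The function $\theta_*^2-\phi^2$ has zero mean and equals $\phi^2(\theta_0^2-1)+\OO(1/\Lambda)$. As above, it is therefore of the form $\dv_x\OO(1)$. The identity $\delta_0=\one_{(0,1)}+\partial_y((1-y)\one_{(0,1)})$ now expresses this term as the divergence of an $\OO(1)$ field supported in $0\le y\le1$. This proves (c). \qed

\subsection{Weak form}
Translate the jets so that they start at a height $y_*\in(0,\Lambda]$, with $\Lambda\le1$. Let $m$ be a smooth function supported in a fixed bounded part of $\{y\ge0\}$, and let $\Psi$ be smooth and volume preserving there. The case in which $m$, $\nabla\Psi$ and the test function are periodic in $x$ is also allowed. Let $\varphi\in H^1$ be such that $\tphi=\varphi\circ\Psi$ vanishes at $y=0$. Changing variables,
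\[
\int\Psi_*(mS):\nabla\varphi=\int S:\nabla\xi-\int S:\Xi,\qquad\xi_a=m\,\partial_a\Psi\cdot\tphi,\quad\Xi_{ab}=\partial_b(m\,\partial_a\Psi)\cdot\tphi .
\]
We bound the first integral by (c). In the second, we treat $S-\langle S\rangle$ by the Poincar\'e inequality on horizontal period squares. We treat $\langle S\rangle$ by Hardy's inequality, noting that $|\langle S\rangle|\le C\Lambda/y$ still holds after the translation. The result is
\begin{align}
\Big|\int\Psi_*(mS):\nabla\varphi\Big|\le C\lambda^{1/2}\|\nabla\xi\|_{L^2}+C\Lambda\|\nabla\Xi\|_{L^2}.
\label{eq:weak}
\end{align}

\section{Conclusion of the Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

We apply Proposition~\ref{prop:jets} with $\Lambda=\sqrt\nu$, choosing $M$ so that $\nu/\eps\le\lambda\le2\nu/\eps$. For small $\nu$ we have $M\ge M_0$ and $y_*\le\Lambda\le H$. For the $j$th family we use the coordinates $X=(x+ya_j,y)$, and denote by $\Psi^j$ the map $\Psi$ in these coordinates. Let $P_j,W_j,S_j$ be the translates of $P,W,S$ by $(\Lambda z_j,y_*)$, and define
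\[
V_j=\big(-\partial_y(\rho_jP_j),\ \dv_x(\rho_jP_j)\big),\qquad w=\eps\sum_j\Psi^j_*V_j .
\]
The six summands are smooth, divergence free, and have disjoint supports. They vanish for $d<h$, and near $t=0$ and $t=T$. Near the wall they are supported in $\{\zeta=1\}$. By (a) and \eqref{eq:rho},
\begin{align}
|V_j-\rho_jW_j|\le C\Lambda/H,\qquad|w|\le C\eps .
\label{eq:V}
\end{align}
Below, $\varphi\in\cV$ is a test function with $\|\nabla\varphi\|_{L^2}\le1$. We shall use that a function $F$ supported in a layer of width $\OO(\nu)$ obeys
\begin{align}
\Big|\int F\varphi\Big|\le\OO(\nu^{3/2})\,\|F\|_{L^\infty},
\label{eq:thin}
\end{align}
by the Poincar\'e inequality in that layer.

\subsection{Bounds for $T_1$, $T_2$, $T_3$, $T_4$, and $T_5$}
We have $|\nabla V_j|\le C|\nabla W_j|+C_H(|\nabla P_j|+|P_j|)$, and $V_j$ is supported in $y\le2H$. Hence (b) gives
\begin{align}
\cA(T_1)\le\cD(\ub+w)\le C\nu\eps^2\Big(\frac1\lambda+\frac H{\Lambda^2}\Big)+o(1)\le C(\eps^3+\eps^2H)+o(1).
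\label{eq:T1}
\end{align}

Since $\Psi^j$ follows the trajectories of $\ub$,
\[
T_2=2\,w\cdot\nabla\ub+\eps\sum_j\Psi^j_*\partial_tV_j .
\]
The components of $V_j$ and $\partial_tV_j$ are first derivatives of $\rho_jP_j$ and $\partial_t\rho_jP_j$. These have $L^2$ norm at most $C\Lambda H^{1/2}$. One integration by parts yields
\begin{align}
\cA(T_2)\le C\eps^2\Lambda^2H/\nu=C\eps^2H .
\label{eq:T2}
\end{align}

On the support of $\uk$ we have $(\ub+\uk)\cdot\nn=\OO(\nu^{1/2})$. By \eqref{eq:duk}, it follows that $T_3=\OO(\nu^{-1/2})$. Thus \eqref{eq:thin} gives $\cA(T_3)=o(1)$.

Where $w$ and $\uk$ overlap we have $\zeta=1$ and $d\ge h$. There \eqref{eq:uk} shows that $|\uk|\le CK^{-1}\one_{d\le Kh}+\OO(\nu^{1/2})$. Therefore
\begin{align}
\cA(T_4)\le\frac C\nu\,\frac{\eps^2}{K^2}\,Kh+o(1)=\frac CK+o(1).
\label{eq:T4}
\end{align}

By \eqref{eq:R}, \eqref{eq:V} and the definition of $S$,
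\[
w\otimes w-R+\Sigma=\eps^2\sum_j\Psi^j_*(\rho_j^2S_j)+\mathcal E,\qquad\|\mathcal E\|_{L^2}^2\le C_H\,\eps^4\Lambda^2 .
\]
Apply \eqref{eq:weak} with $m=\rho_j^2$. The $L^2$ norm of $\varphi\circ\Psi^j$ over $\{y\le2H\}$ is at most $CH$. So \eqref{eq:rho} gives $\|\nabla\xi\|_{L^2}\le C$ and $\|\nabla\Xi\|_{L^2}\le C_H$. We conclude that
\begin{align}
\cA(T_5)\le\frac{\eps^4}\nu\big(C\lambda+C_H\Lambda^2\big)\le C\eps^3+C_H\eps^4 .
\label{eq:T5}
\end{align}

\subsection{Bound for $T_6$}
We must estimate $\int(\Sigma+\nu\nabla\uk):\nabla\varphi$. We work in the coordinates $X$, and put
\[
\tphi=\varphi\circ\Psi,\qquad m=\sum_j\rho_j^2\phi_j^2\,\one_{X_3<y_*},\qquad e=e_3-e_1 .
\]
The vectors $E_j$ and $\nabla\Psi E_j$ are within $C_*\delta$ of $e$. Hence
\[
\int\Sigma:\nabla\varphi=\eps^2\int m\;e\cdot(\partial_3\tphi-\partial_1\tphi)\,dX
\]
up to an error of at most $C_*\delta\eps^2\|m\|_{L^2}$. Since $\dv\varphi=0$, we may replace $\partial_3\tphi_3$ by $-\partial_1\tphi_1-\partial_2\tphi_2$ at the price of another such error. In every term containing $\partial_1$ or $\partial_2$ we then integrate by parts. Because $\nabla_{X'}m=\OO(\nu^{-1/2})$, these terms are $\OO(\nu)$ by \eqref{eq:thin}. What remains is $-\eps^2\int m\,\partial_3\tphi_1$.

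Next, $\nu/h=\eps^2$, so \eqref{eq:duk} and \eqref{eq:flat} give
\[
\nu\int\nabla\uk:\nabla\varphi=-\eps^2\int\zeta g'(d/h)\,\partial_3\tphi_1\,dX
\]
up to an error of at most $C_*\delta\eps^2\|\zeta g'(d/h)\|_{L^2}+C\eps^2(h/K)^{1/2}+\OO(\nu)$. Adding the two contributions,
\begin{align}
\|T_6\|_{\cV'}\le C_*\eps^2\Big(\|m+\zeta g'(\tfrac dh)\|_{L^2}+\delta\|m\|_{L^2}+\delta\|\zeta g'(\tfrac dh)\|_{L^2}\Big)+C\eps^2\Big(\frac hK\Big)^{1/2}+\OO(\nu).
\label{eq:T6a}
\end{align}

To each $(X',t)$ associate the column $\{X'\}\times[0,2Kh]$. Call the column \emph{active} if $\zeta\not\equiv0$ on it. Call it \emph{full} if $\rho_0=1$ and $\sum_j\phi_j=1$ on all of it. Both $\Lambda$ and $Kh/\Lambda$ tend to zero with $\nu$. By periodicity, the active columns therefore have measure at most $\mm+o(1)$, and the full ones have measure at least $(1-2\delta)\mm-o(1)$.

The functions in \eqref{eq:T6a} are supported on active columns. On any column, $\int(m^2+g'(d/h)^2)\,dX_3\le C_*h$. On a full column we have $\zeta=1$ and $|m-\one_{X_3<y_*}|\le C_*\delta$. Since $\|g'+\one_{(0,1)}\|_{L^2}^2\le\delta$, on such a column
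\[
\int|m+g'(d/h)|^2\,dX_3\le C_*\delta h .
\]
Squaring \eqref{eq:T6a}, integrating in time, and using $\eps^4h/\nu=\eps^2$, we obtain
\begin{align}
\cA(T_6)\le C_*\delta\,\mm\,\eps^2+C/K+o(1).
\label{eq:T6}
\end{align}

\subsection{Proof of Theorem~\ref{thm:main}}
The estimates above add up to
\[
\cA(f)\le C_*\delta\,\mm\,\eps^2+C(\eps^2H+\eps^3+K^{-1})+C_H\eps^4+o(1).
\]
Choosing $H$, then $\eps$, then $K$, we get $\cA(f)\le C_*\delta\,\mm\,\eps^2$ for all small $\nu$.

On a full column, for $d<h$, we have $w=0$ and
\[
\nabla\uns=-h^{-1}g'(d/h)\,\ub_{\rm tan}\otimes\nn+\OO(\nu^{-1/2}).
\]
Also $\int_0^1|g'|^2\ge1$. So for small $\delta$ and $\nu$,
\[
\cD(\uns)\ge\tfrac12\,\mm\,\nu/h=\tfrac12\,\mm\,\eps^2 .
\]
Thus \eqref{eq:eta} holds if $\delta$ was chosen at the outset to be a small absolute multiple of $\eta^2$.

At $t=0$ we have $\uns=\ue_0+\uk$. By \eqref{eq:uk} and \eqref{eq:V}, at all times $|\uns|\le(1+C/K)|\ub|+C\eps+o(1)$. This gives (i) when $\eps$ and $1/K$ are small.

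At $t=T$ we have $\uns=\ub+\uk\to\ub$ in $L^2$. The energy balance for \eqref{eq:mean} reads
\[
\tfrac12\|\ub(T)\|_{L^2}^2-\tfrac12\|\ue(T)\|_{L^2}^2=\int_0^T\!\!\int_\Omega R:\nabla\ub+\int_0^T\!\!\int_{\partial\Omega}R\nn\cdot\ub .
\]
The first integral is at most $C\eps^2H$. On $\partial\Omega$, the product $(\nabla\Psi E_j\cdot\nn)(\nabla\Psi E_j\cdot\ub)$ is at most $-1+C_*\delta$. By \eqref{eq:R}, the second integral is therefore at most $-\frac12\mm\eps^2$. For small $H$ the sum is negative, which proves (ii). \qed

\section{Proof of Theorem~\ref{thm:channel}}\label{sec:channel}

We write points as $(x,y)$, and apply Proposition~\ref{prop:jets} with $\phi\equiv1$. Choose $\Lambda$ with $1/\Lambda\in\ZZ$, and choose $M$, so that
\[
c\,\nu/\eps\le\Lambda^2\le4c\,\nu/\eps,\qquad\nu/\eps\le\lambda\le2\nu/\eps .
\]
Here $c>0$ is a small absolute constant, which ensures that $P$ is independent of $y$ for $y\ge1/4$. Let $h=\nu/\eps^2$. Since $\nu\le\eps^4$ and $\eps_0$ is small, we have $M\ge M_0$ and $h\le\min(\Lambda,\eps^2,1/8)$.

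Translate $P$ upward by $h$, and extend it from $y\le1/2$ to the channel by $P(x,y)=P(x,1-y)$. The extension is smooth. The resulting $W$ is divergence free and is supported in $h\le y\le1-h$. Put
\[
S=W\otimes W-\one_{(h,1-h)}\,e_3\otimes e_3 .
\]

Let $g$ be smooth and symmetric about $y=1/2$, with $g(0)=0$ and $g=1$ on $[h,1-h]$. We require that $g'=1/h$ on $[0,(1-\eps)h]$, and that $0\le g'\le2/h$ on $[0,h]$. With $U(t)=e^{-2\eps^2t}$, define
\[
\Psi_t(x,y)=\Big(x_1+y^2-y+\int_0^tU,\ x_2,\ y\Big),\qquad w=\eps\sqrt U\,\Psi_*W,\qquad\uns=Ug\,e_1+w .
\]
The bound on $|\uns|$, the first estimate in \eqref{eq:channel}, and the value $\nu U/h=\eps^2U$ of the wall stress are immediate.

On the support of $w$ the mean flow is the constant vector $Ue_1$, and $(\partial_t+U\partial_1)w=-\eps^2w$. Moreover $\partial_y\Psi=(2y-1,0,1)$. Hence, up to a gradient,
\[
f=-\eps^2w-\nu\Delta w+\eps^2U\dv\Psi_*S+\eps^2U\,\Gamma'(y)\,e_1,
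\]
where
\[
\Gamma(y)=(2y-1)\one_{(h,1-h)}-2\int_{1/2}^yg-hg'(y).
\]

We estimate the four terms in turn. Integrating by parts once gives $\|\eps^2w\|_{\cV'}\le C\eps^3\sqrt U\Lambda$. By (b), $\|\nu\Delta w\|_{\cV'}^2\le C\nu^2\eps^2U/\lambda$. Using a partition of unity in $y$, and \eqref{eq:weak} at each wall, we find $\|\dv\Psi_*S\|_{\cV'}^2\le C(\lambda+\Lambda^2)$. Finally, $\Gamma$ vanishes on $(h,1-h)$, equals $1-hg'+\OO(h)$ on $(0,h)$, and is odd about $y=1/2$. Thus $\|\Gamma\|_{L^2}^2\le C\eps h$. Together these bounds give
\begin{align}
\nu^{-1}\|f(t)\|_{\cV'}^2\le C\eps^3U(t).
\label{eq:rate}
\end{align}
Since $\int_0^\infty U=1/(2\eps^2)$, this proves \eqref{eq:channel}. For the last assertion, take $\eps=\max(\nu^{1/4},T_\nu^{-1/4})$. Then $\eps\to0$ and $\eps^2T_\nu\to\infty$. \qed

For Remark~\ref{rem:channel}, take $U\equiv1$ and add the driving force $2\eps^2e_1$. The term $-\eps^2w$ disappears, and $2\int_{1/2}^yg$ is replaced by $2y-1$ in $\Gamma$. So \eqref{eq:rate} is unchanged, while the two sublayers dissipate energy at a rate of at least $\eps^2$.

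\section{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

This is Kato's argument, with the force absorbed by the dissipation. Write $u=\uns$. For $\eta_0\le1/2$, the energy identity and \eqref{eq:eta} bound $\cD(u)$ and $\sup_t\|u\|_{L^2}$ uniformly in $\nu$.

Fix $K\ge1$, and put $h=K\nu$. Take a smooth $g$ supported in $[0,1]$, with $g(0)=1$ and zero integral. Let $\hat g(s)=\int_0^sg$, and set
\[
\uk=\curl\big(h\,\hat g(d/h)\,\nn\times\ue\big).
\]
This field is supported in $\{d\le h\}$ and equals $-\ue$ on the boundary. It obeys
\[
\|\uk\|_{L^2}+\|\partial_t\uk\|_{L^2}\le Ch^{1/2},\qquad\nabla\uk=-h^{-1}g'(d/h)\,\ue_{\rm tan}\otimes\nn+\OO(1).
\]
In particular, $\cD(\ue+\uk)\le C/K+o(1)$. The difference $v=u-\ue-\uk$ belongs to $\cV$, and
\[
\partial_tv+u\cdot\nabla v-\nu\Delta v+\nabla q=f+\nu\Delta(\ue+\uk)-(v+\uk)\cdot\nabla\ue-\partial_t\uk-u\cdot\nabla\uk .
\]
We test this equation with $v$. For the last term we use
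\[
\int(u\cdot\nabla\uk)\cdot v=\int(u\cdot\nabla\uk)\cdot u+\int(u\cdot\nabla\ue)\cdot\uk .
\]
The second integral on the right is $\OO(h^{1/2})$. Let $J_K$ be the quantity under the limit in \eqref{eq:flux}. The time integral of the absolute value of the first integral is at most $CJ_K+C\int_0^T\!\int_{d<h}|u|^2$, and
\begin{align}
\int_0^T\!\!\int_{d<h}|u|^2\le Ch^2\int_0^T\!\!\int_{d<h}|\nabla u|^2=\OO(\nu).
\label{eq:poincare}
\end{align}
Young's and Gr\"onwall's inequalities now give
\[
\sup_t\|v\|_{L^2}^2+\cD(v)\le C_1\big(\cA(f)+K^{-1}+J_K\big)+o(1),
\]
with $C_1=C_1(\Omega,T,\ue)$. By \eqref{eq:eta}, $\cA(f)\le2\eta_0^2(\cD(v)+C/K)+o(1)$. If $4C_1\eta_0^2\le1$, the term $\cD(v)$ is absorbed on the left. Letting $\nu\to0$ and then $K\to\infty$ proves \eqref{eq:limit}.

It remains to check the three sufficient conditions. If $\UE\equiv0$, then $|\ue_{\rm tan}|\le Cd$, so $J_K\to0$ by \eqref{eq:poincare}. In general, \eqref{eq:poincare} shows that $J_K\le CK\nu\int_0^T\!\int_{d<K\nu}|\nabla u|^2$, which covers the second condition.

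The third condition means that there is $\gamma\in L^1(\partial\Omega\times(0,T))$ with the following property. For every $\eps>0$, the bound $|u\cdot\nn||u_{\rm tan}|\le\eps\gamma$ holds in some layer of width independent of $\nu$, with $\gamma$ evaluated at the nearest boundary point. Then $\limsup_{\nu\to0}J_K\le C\eps\|\gamma\|_{L^1}$ for every $\eps>0$, and \eqref{eq:flux} follows. \qed

\begin{thebibliography}{99}

\bibitem{ACM} G.~Alberti, G.~Crippa, and A.~L. Mazzucato. Exponential self-similar mixing by incompressible flows. \emph{J. Amer. Math. Soc.} 32 (2019).

\bibitem{BBT} C.~Bardos, D.~W. Boutros, and E.~S. Titi. Anomalous dissipation in a boundary-driven incompressible fluid. arXiv:2612.20071.

\bibitem{BSW} C.~Bardos, L.~Sz\'ekelyhidi Jr., and E.~Wiedemann. Non-uniqueness for the Euler equations: the effect of the boundary. \emph{Russian Math. Surveys} 69 (2014).

\bibitem{BT} C.~Bardos and E.~S. Titi. Euler equations for incompressible ideal fluids. \emph{Russian Math. Surveys} 62 (2007).

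\bibitem{BDL} E.~Bru\`e and C.~De~Lellis. Anomalous dissipation for the forced 3D Navier-Stokes equations. \emph{Comm. Math. Phys.} 400 (2023).

\bibitem{Busse} F.~H. Busse. Bounds for turbulent shear flow. \emph{J. Fluid Mech.} 41 (1970).

\bibitem{CD} P.~Constantin and C.~R. Doering. Variational bounds on energy dissipation in incompressible flows. II. Channel flow. \emph{Phys. Rev. E} 51 (1995).

\bibitem{CEIV} P.~Constantin, T.~Elgindi, M.~Ignatova, and V.~Vicol. Remarks on the inviscid limit for the Navier-Stokes equations for uniformly bounded velocity fields. arXiv:1512.05674.

\bibitem{DS} S.~Daneri and L.~Sz\'ekelyhidi Jr. Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.} 224 (2017).

\bibitem{DT} C.~R. Doering and I.~Tobasco. On the optimal design of wall-to-wall heat transport. \emph{Comm. Pure Appl. Math.} 72 (2019).

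\bibitem{Grenier} E.~Grenier. On the nonlinear instability of Euler and Prandtl equations. \emph{Comm. Pure Appl. Math.} 53 (2000).

\bibitem{GN} E.~Grenier and T.~T. Nguyen. $L^\infty$ instability of Prandtl layers. \emph{Ann. PDE} 5 (2019).

\bibitem{Kato} T.~Kato. Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary. In \emph{Seminar on nonlinear partial differential equations}, MSRI Publ. 2, Springer, 1984.

\bibitem{Kelliher} J.~P. Kelliher. On Kato's conditions for vanishing viscosity. \emph{Indiana Univ. Math. J.} 56 (2007).

\bibitem{Kumar1} A.~Kumar. Three dimensional branching pipe flows for optimal scalar transport between walls. arXiv:2205.03367.

\bibitem{Kumar2} A.~Kumar. Almost anomalous dissipation in advection-diffusion of a divergence-free passive vector. arXiv:2409.15000.

\bibitem{Maekawa} Y.~Maekawa. On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane. \emph{Comm. Pure Appl. Math.} 67 (2014).

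\bibitem{Matsui} S.~Matsui. Example of zero viscosity limit for two dimensional nonstationary Navier-Stokes flows with boundary. \emph{Japan J. Indust. Appl. Math.} 11 (1994).

\bibitem{SC} M.~Sammartino and R.~E. Caflisch. Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space. II. \emph{Comm. Math. Phys.} 192 (1998).

\bibitem{Temam} R.~Temam. On the Euler equations of incompressible perfect fluids. \emph{J. Funct. Anal.} 20 (1975).

\bibitem{VY} A.~F. Vasseur and J.~Yang. Layer separation of the 3D incompressible Navier-Stokes equation in a bounded domain. arXiv:2303.05236.

\bibitem{Wang} X.~Wang. A Kato type theorem on zero viscosity limit of Navier-Stokes flows. \emph{Indiana Univ. Math. J.} 50 (2001).

\end{thebibliography}

\end{document}
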